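# A short proof of the convergent expansion for the ground state energy of the massless spin-boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam expressed the ground state energy of the massless spin-boson model as an explicit sum over diagrams. He proved convergence for $|\alpha|<[32\sqrt e\max(\|h\|_\infty,\|h\|_1)]^{-1}$, where $h$ is the field correlation function. We give a short, self-contained proof of the same expansion on the larger disc $|\alpha|\le 3/(8\|h\|_1)$, for every even integrable $h$. The main point is that, in the natural majorant, everything attached to an interval of length $L$ sums exactly to $e^{aL+b}$. Convergence thus reduces to an induction on two numbers.

## 1. The result

Let $X(t)=X(0)(-1)^{N(t)}$, where $N$ is a Poisson process of rate one and $X(0)$ is an independent uniform sign. For an even function $h\in L^1(\mathbb R)$, put

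$$
Z(\alpha,T)=\mathbb E\exp\Big(\frac\alpha2\int_0^T\!\!\int_0^T X(t)X(s)\,h(t-s)\,dt\,ds\Big).
$$

The exponent is bounded, so $Z$ is entire in $\alpha$. For suitable $h$ and $\alpha$, the limit of $-T^{-1}\log Z$ is the spin-boson ground state energy; see Section 3.

### The coefficients

Take times $t_1,\dots,t_{2p}$ with $t_{2j-1}<t_{2j}$, and let $I_j=[t_{2j-1},t_{2j}]$. We use two integrals over such configurations:

- $\int_T$ integrates over all $2p$ times, with every $I_j\subset[0,T]$.
- $\int_*$ fixes $t_1=0$ and integrates the other times over $\mathbb R$.

For a perfect matching $P$ of $\{1,\dots,2p\}$, set

$$
w_P=\prod_{j=1}^p e^{-2|I_j|}\prod_{\{i,j\}\in P}h(t_i-t_j).
$$

The pairs of $P$ link the intervals end to end into closed chains, which we call *rings*.

An *edge* is a two-element subset $l=\{i,j\}$ of $\{1,\dots,p\}$. Write $\chi_l=\mathbf 1\{I_i\cap I_j\neq\emptyset\}$. Given $P$, a set of edges defines a multigraph on the set of all rings, in which $\{i,j\}$ joins the ring of $I_i$ to the ring of $I_j$. We call the edge set *connected*, or a *tree*, if this multigraph is. A *diagram of order $p$* is a pair $(P,F)$ with $F$ a tree. Let $\mathcal D_p$ be the set of these diagrams.

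For $v\in[0,1]^F$ and an edge $l=\{i,j\}\notin F$, let $r_l(F,v)$ be the minimum of $v$ along the path in $F$ between the rings of $I_i$ and $I_j$. If the two rings coincide, let $r_l=1$. Define

$$
\phi_{P,F}=\prod_{l\in F}(-\chi_l)\int_{[0,1]^F}\prod_{l\notin F}\big(1-r_l(F,v)\chi_l\big)\,dv,
\qquad
c_p=\frac1{p!}\sum_{(P,F)\in\mathcal D_p}\int_* w_P\,\phi_{P,F}.
$$

These are exactly the coefficients of [1, Theorem 1], where our trees are called "connecting" graphs.

**Theorem.** *Let $h\in L^1(\mathbb R)$ be even and nonzero, and let*

$$
R=\frac{3}{8\|h\|_1}.
$$

*The integrals defining $c_p$ converge absolutely, and $\sum_{p\ge1}p\,|c_p|R^p\le\frac12$. On the disc $|\alpha|\le R$, the function $Z(\alpha,T)$ has no zeros for any $T>0$, and*

$$
\lim_{T\to\infty}-\frac1T\log Z(\alpha,T)=-\sum_{p\ge1}c_p\,\alpha^p \tag{1}
$$

*uniformly. The logarithm is the branch that vanishes at $\alpha=0$.*

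### Previous results

Hasler and Herbst [7] proved analyticity of the ground state and its energy at small coupling by operator-theoretic renormalization. Griesemer and Hasler [6] had earlier treated less singular models.

Abdesselam [1] found the expansion (1). He proved it for the functions $h$ of the spin-boson model and

$$
|\alpha|<R_{\min}=\big[32\sqrt e\,\max(\|h\|_\infty,\|h\|_1)\big]^{-1}.
$$

Abdesselam and Hasler [2] adapted the method to Nelson models. I know of no other proof of (1) and no larger published radius for it.

### What is new

The Theorem contains [1, Theorem 1], since $R\ge12\sqrt e\,R_{\min}>19R_{\min}$. It also removes the dependence on $\|h\|_\infty$.

The main simplification is in the convergence proof. The argument in [1, §5] has four stages:

1. Cut each ring open to obtain a spanning tree on the intervals.
2. Integrate from the leaves to the root, in five cases, producing factorials of vertex degrees.
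3. Count the diagrams compatible with a given spanning tree.
4. Sum over trees by Cayley's formula with prescribed degrees.

We replace all four by one exact recursion (Lemma 3) and a geometric series (Lemma 4). The rings are never cut, which is why $\|h\|_\infty$ does not appear.

We also take the logarithm before introducing trees. The Brydges–Kennedy–Abdesselam–Rivasseau interpolation formula used in [1] is then unnecessary, as is the factorization of its interpolated weights. The only outside combinatorial fact we use is the exponential formula.

Several ideas are borrowed. Steps 1 and 4 are condensed forms of steps in [1]. Step 2 uses the description of forest weights by extremal spanning trees, given by Rivasseau and Wang [10]. Induction on the height of a tree is a standard device for cluster expansions, used for instance by Fernández and Procacci [5], and is closely related to the Kotecký–Preiss criterion [9]. No result from these papers is assumed.

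## 2. Proof

### Step 1. The logarithm as a sum over connected graphs

**Lemma 1.** *As formal power series, $Z(\alpha,T)=\exp\sum_{p\ge1}c_p(T)\alpha^p$, where*

$$
c_p(T)=\frac1{p!}\sum_P\int_T w_P\sum_{G\ \mathrm{connected}}\ \prod_{l\in G}(-\chi_l).
$$

*Proof.* Expand the exponential in $Z$ and average over the $(2p)!/(2^pp!)$ perfect matchings. The coefficient of $\alpha^p$ becomes

$$
\frac1{(2p)!}\int_{[0,T]^{2p}}\mathbb E\big[X(t_1)\cdots X(t_{2p})\big]\sum_P\prod_{\{i,j\}\in P}h(t_i-t_j)\,dt.
$$

The integrand is symmetric, so we may drop $1/(2p)!$ and restrict to $t_1<\dots<t_{2p}$. There the variables

$$
X(t_{2j-1})X(t_{2j})=(-1)^{N(t_{2j})-N(t_{2j-1})}
$$

are independent with means $e^{-2|I_j|}$. The integrand is therefore $\sum_Pw_P$.

This sum is symmetric under permutations of the intervals. Allowing the disjoint intervals to occur in any order, we obtain

$$
\frac1{p!}\sum_P\int_T w_P\prod_l(1-\chi_l)
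=\frac1{p!}\sum_{P,G}\int_T w_P\prod_{l\in G}(-\chi_l),
$$

where $G$ runs over all edge sets. Each integral converges absolutely, with bound $(T\|h\|_1)^p$. It factorizes over the connected components of the multigraph on the rings, and these components partition $\{1,\dots,p\}$.

The exponential formula [11, §5.1] says that if $z_p=\sum_\pi\prod_{B\in\pi}y_{|B|}$, summed over the partitions $\pi$ of $\{1,\dots,p\}$, then

$$
1+\sum_{p\ge1}\frac{z_p\alpha^p}{p!}=\exp\sum_{p\ge1}\frac{y_p\alpha^p}{p!}.
$$

Apply it with $y_p=p!\,c_p(T)$. ∎

### Step 2. From connected graphs to trees

**Lemma 2.** *For every $P$,*

$$
\sum_{G\ \mathrm{connected}}\ \prod_{l\in G}(-\chi_l)=\sum_{F\ \mathrm{tree}}\phi_{P,F}.
$$

*Proof.* Give the edges of a connected $G$ independent uniform weights $v_l\in(0,1)$. They are almost surely distinct. Call a tree $F\subset G$ *good* if $v_l<r_l(F,v)$ for all $l\in G\setminus F$.

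Exactly one tree is good. A tree of maximal total weight is good, since otherwise exchanging one edge would increase its weight. Suppose $F\neq F'$ are both good, and let $l$ be the heaviest edge in their symmetric difference, say $l\in F'$. The path in $F$ between the ends of $l$ consists of heavier edges. It therefore lies in $F'$ and forms a cycle with $l$, a contradiction.

The probabilities of being good thus add up to one:

$$
1=\sum_{\text{trees }F\subset G}\ \int_{[0,1]^F}\prod_{l\in G\setminus F}r_l(F,v)\,dv.
$$

Multiply by $\prod_{l\in G}(-\chi_l)$ and sum over connected $G$. For fixed $F$, the set $G\setminus F$ is an arbitrary set of edges outside $F$. Summing over it gives $\prod_{l\notin F}(1-r_l\chi_l)$, and hence $\phi_{P,F}$. ∎

### Step 3. Convergence

Put $\kappa=R|h|$, so that $\|\kappa\|_1=3/8$. Since $0\le r_l\le1$,

$$
R^p\,|w_P\,\phi_{P,F}|\ \le\ M_{P,F}:=\prod_{j=1}^pe^{-2|I_j|}\prod_{\{i,j\}\in P}\kappa(t_i-t_j)\prod_{l\in F}\chi_l. \tag{2}
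$$

All terms in this step are nonnegative, so sums and integrals may be rearranged freely.

The *root ring* of a diagram is the ring containing $I_1$. The *height* is the largest number of rings on a path in $F$ starting at the root ring. For $s>0$, define

$$
\rho_n(s)=\sum_{p\ge1}\frac1{(p-1)!}\sum_{\substack{(P,F)\in\mathcal D_p\\ \text{height}\,\le\, n}}\int M_{P,F}\Big|_{I_1=[0,s]},
$$

where the integral is over the intervals $I_2,\dots,I_p\subset\mathbb R$. In particular, $\rho_0=0$. Put

$$
a_n=\int_0^\infty\rho_n(s)\,ds,\qquad b_n=\int_0^\infty s\,\rho_n(s)\,ds.
$$

**Lemma 3.** *Suppose $a_n,b_n<\infty$, and let $g_n(x)=e^{\,b_n-(2-a_n)|x|}$ for $x\in\mathbb R$. Then*

$$
\rho_{n+1}(s)=g_n(s)\,W_n(s),\qquad
W_n=\kappa+\kappa*g_n*\kappa+\kappa*g_n*\kappa*g_n*\kappa+\cdots.
$$

*Proof.* We split a diagram of height at most $n+1$ into its root ring and the branches attached to it.

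*Decomposition.* Walk around the root ring from $t_1=0$, starting along its pair in $P$, until reaching $t_2=s$. The walk meets the other $m\ge0$ intervals of the ring in a definite order. It enters each at its left or right end.

Removing the root ring leaves *branches*, each of which was joined to it by one edge of $F$. Renumber each branch so that the interval carrying this edge comes first and the others keep their relative order. Each branch is then a diagram of height at most $n$.

If the intervals of the root ring carry $k_0,\dots,k_m$ branches, list the branches at each interval in an arbitrary order. This counts every diagram $\prod_i k_i!$ times.

Conversely, choose freely $m$, the entry ends, and the lists of renumbered branches, of orders $q_1,q_2,\dots$. It remains to distribute the labels $2,\dots,p$. One label goes to each of the $m$ ring intervals, one to the first interval of each branch, and a set of $q_j-1$ labels to the rest of branch $j$. There are $(p-1)!/\prod_j(q_j-1)!$ ways to do this, all giving the same integral. The factor $1/(p-1)!$ thus becomes

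$$
\prod_i\frac1{k_i!}\ \prod_j\frac1{(q_j-1)!}.
$$

The branches can therefore be summed independently, each with the normalization used in $\rho_n$.

*The branches.* An interval $[u,u+s']$ meets a fixed interval of length $L$ for a set of $u$ of measure $L+s'$. By translation invariance, one branch attached to an interval of length $L$ contributes

$$
\int_0^\infty(L+s')\,\rho_n(s')\,ds'=a_nL+b_n.
$$

Together with all its branches, that interval has weight

$$
e^{-2L}\sum_{k\ge0}\frac{(a_nL+b_n)^k}{k!}=g_n(L).
$$

*The root ring.* Let the walk enter its $i$-th interval at $x_i$ and leave it at $y_i$. The two choices of entry end together let $(x_i,y_i)$ range over $\mathbb R^2$. For a given $m\ge1$, the contribution to $\rho_{n+1}(s)$ is therefore

$$
g_n(s)\int_{\mathbb R^{2m}}\kappa(x_1)\,g_n(y_1-x_1)\,\kappa(x_2-y_1)\cdots g_n(y_m-x_m)\,\kappa(s-y_m)\,dx\,dy.
$$

For $m=0$ it is $g_n(s)\kappa(s)$. Summing over $m$ proves the lemma. ∎

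**Lemma 4.** *We have*

$$
\sum_{p\ge1}\frac1{(p-1)!}\sum_{(P,F)\in\mathcal D_p}\int_*M_{P,F}\le\frac12.
$$

*Proof.* By monotone convergence, the left side equals $\lim_n a_n$. We show by induction that

$$
a_n\le\tfrac12,\qquad b_n\le\tfrac18.
$$

This holds for $n=0$. Assume it for $n$. Since $e^{1/8}\le\frac87$,

$$
g_n(x)\le\tfrac87\,e^{-3|x|/2},\qquad
\|\kappa\|_1\|g_n\|_1\le\tfrac38\cdot\tfrac87\cdot\tfrac43=\tfrac47.
$$

Summing a geometric series gives

$$
\|W_n\|_1\le\frac{3/8}{1-4/7}=\frac78.
$$

The function $W_n$ is even, so Lemma 3 yields

$$
\int_0^\infty e^{3s/2}\rho_{n+1}(s)\,ds\le\frac87\cdot\frac12\,\|W_n\|_1\le\frac12.
$$

For $s\ge0$ we have $e^{3s/2}\ge1$ and $e^{3s/2}\ge\frac{3e}{2}s\ge4s$. Hence $a_{n+1}\le\frac12$ and $b_{n+1}\le\frac18$. ∎

### Step 4. The limit

By (2) and Lemma 4, the integrals defining $c_p$ converge absolutely and $\sum_pp\,|c_p|R^p\le\frac12$.

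Let $D=\max_i t_i-\min_i t_i$. The translations that place a configuration inside $[0,T]$ have measure $(T-D)_+$. Since $w_P\phi_{P,F}$ is translation invariant, Lemmas 1 and 2 give

$$
\frac{c_p(T)}T=\frac1{p!}\sum_{(P,F)\in\mathcal D_p}\int_* w_P\,\phi_{P,F}\,\Big(1-\frac DT\Big)_+.
$$

Thus $\sum_p|c_p(T)|R^p\le T/2$. The formal identity of Lemma 1 is therefore an identity of functions on $|\alpha|\le R$. In particular, $Z(\alpha,T)\ne0$ there, and $\log Z(\alpha,T)=\sum_pc_p(T)\alpha^p$. Finally,

$$
\sup_{|\alpha|\le R}\Big|\frac{\log Z(\alpha,T)}T-\sum_{p\ge1}c_p\alpha^p\Big|
\le\sum_{p\ge1}\frac1{p!}\sum_{(P,F)\in\mathcal D_p}\int_*M_{P,F}\,\min\Big(1,\frac DT\Big).
$$

The right side tends to zero by Lemma 4 and dominated convergence. This proves the Theorem. ∎

## 3. The spin-boson Hamiltonian

Let $\omega(k)=|k|$ on $\mathbb R^3$, and let $f\ne0$ satisfy $f/\sqrt\omega,\ f/\omega\in L^2$. In the normalization of [1], the Hamiltonian on $\mathbb C^2$ tensored with the bosonic Fock space is

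$$
H_\lambda=(\sigma_z+1)\otimes1+1\otimes\int\omega(k)\,a^*(k)a(k)\,d^3k
+\lambda\,\sigma_x\otimes\int\frac{f(k)a^*(k)+\overline{f(k)}a(k)}{4\pi\sqrt{\omega(k)}}\,d^3k.
$$

The corresponding correlation function is

$$
h(s)=\int\frac{|f(k)|^2}{\omega(k)}\,e^{-|s|\omega(k)}\,d^3k,
\qquad \|h\|_1=2\|f/\omega\|_2^2.
$$

Let $\Omega_\downarrow$ be the normalized ground state of $H_0$. Two known facts, not used above, hold for every real $\lambda$:

$$
\langle\Omega_\downarrow,e^{-TH_\lambda}\Omega_\downarrow\rangle=Z\big((\lambda/4\pi)^2,T\big),
\qquad
\inf\sigma(H_\lambda)=\lim_{T\to\infty}-\frac1T\log\langle\Omega_\downarrow,e^{-TH_\lambda}\Omega_\downarrow\rangle.
$$

The first is the Feynman–Kac formula ([8, §2.2]; see [3, §3] for general complex $f$). The second is Bloch's formula [8, §2.3]. The representation by a continuum Ising model goes back to Emery and Luther [4]. Combining these two facts with the Theorem gives the following.

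**Corollary.** *For real $\lambda$ with $|\lambda|\le\sqrt3\,\pi/\|f/\omega\|_2$,*

$$
\inf\sigma(H_\lambda)=-\sum_{p\ge1}c_p\Big(\frac\lambda{4\pi}\Big)^{2p}.
$$

For the example $f=\mathbf 1\{|k|\le1\}$ of [1], this range is $|\lambda|\le\sqrt{3\pi}/2\approx1.53$, compared with about $0.34$ there.
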